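\documentclass[11pt]{article}

\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\cX}{\mathcal X}

\title{A short proof of equilibrium finiteness and Saari's conjecture\\
for the planar circular restricted \(N\)-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of two theorems of Q.~Zhou on two or more
Newtonian centers rotating uniformly in a plane. First, the amended
potential has finitely many critical points. Second, a test particle
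that stays on one level of this potential is at rest in the rotating
frame. Both follow from one estimate: on any complex level curve, one
component of the gradient has a pole of order greater than one over
each center other than the origin. On a curve of equilibria this
component would vanish, and on an orbit its pole would have order at
most one.
\end{abstract}

\section{Introduction}

We revisit two questions about a test particle attracted by point
masses that rotate uniformly in a plane. Can it have infinitely many
equilibria? Can it move along a level curve of the amended potential?
\citet{Zhou2026} recently answered both in the negative when there are
at least two masses. Our purpose is to give a simpler proof. We begin
with the equilibria and then turn to the second question, which is
Saari's conjecture for the restricted problem.

The amended potential of masses \(m_j\) at centers \(a_j\in\R^2\),
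rotating about the origin with angular velocity \(\omega\), is
\begin{equation}\label{eq:Omega}
 \Omega(q)=\frac{\omega^2}{2}|q|^2+\sum_{j=1}^n\frac{m_j}{|q-a_j|},
 \qquad q\in\R^2\setminus\{a_1,\ldots,a_n\}.
\end{equation}

\begin{theorem}[Zhou]\label{thm:equilibria}
Let \(n\ge2\). For any distinct points \(a_1,\ldots,a_n\in\R^2\), any
positive masses \(m_1,\ldots,m_n\) and any real \(\omega\ne0\), the
critical set of \(\Omega\) is finite.
\end{theorem}

When the centers form a central configuration, this is due to
\citet{KulevichRobertsSmith2009} for the equilateral triangle and to
\citet{HamptonJensen2015} in general. For arbitrary centers,
\citet{ArustamyanEtAl2021} proved finiteness for almost all parameters
and asked whether it always holds, and \citet{Zolotov2023} bounded the
number of isolated critical points. Zhou excluded nonisolated ones. He
showed that even the complex critical set is finite, and so do we
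(Theorem~\ref{thm:complex}).

\citet{Saari1970} conjectured that the relative equilibria are the only
Newtonian motions with constant moment of inertia;
\citet{Moeckel2005} proved this for three bodies in the plane. In the
restricted version, introduced and proved for two primaries by
\citet{RobertsMelanson2007}, the quantity held constant is \(\Omega\).
To state the general result, let \(R(\theta)\) be the rotation through
the angle \(\theta\), and let \(J=R(\pi/2)\).

\begin{theorem}[Restricted Saari theorem; Zhou]\label{thm:restricted}
Suppose that \(n=N-1\ge2\) primaries of positive mass move in a circular
relative equilibrium \(Q_j(t)=R(\omega t)a_j\) about their center of
mass. For a collision-free \(C^2\) solution of
\begin{equation}\label{eq:rotating}
 \ddot q+2\omega J\dot q=\nabla\Omega(q)
\end{equation}
on an open interval, these three conditions are equivalent:
\begin{enumerate}
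 \item \(\Omega(q(t))\) is constant;
 \item \(|\dot q(t)|\) is constant;
 \item \(q(t)\equiv q_*\), where \(q_*\) is a critical point of \(\Omega\).
\end{enumerate}
When they hold, the inertial motion of the particle is the rigid
rotation \(R(\omega t)q_*\).
\end{theorem}

Zhou eliminates the velocity as Roberts and Melanson did, obtaining a
condition on the gradient and Hessian of \(\Omega\). He proves that on a
hypothetical curve of solutions some distance is nonconstant, and so has
a zero on the smooth projective model. The zero may be at a finite point
or at infinity, with a further subcase for a center at the origin. At
both kinds of zero he estimates all first and second derivatives of
\(\Omega\).

We keep his complex coordinates \(z=x+\ii y\), \(w=x-\ii y\), and his
idea that the poles of the terms of \(\Omega\) must cancel on a level
curve. We make two changes. First, we regard \(w\) as an algebraic
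function of \(z\) and expand it at a point chosen in advance, namely a
center other than the origin. No zero has to be located, and one
estimate for \(\Omega_z\) replaces the case analysis. Second, we write
the equation of motion as a differential equation for \(w(z)\). The
acceleration becomes a logarithmic derivative, which has at most a
simple pole whatever the curve. The Hessian is therefore not needed.

These tools have earlier sources. The coordinates \(z,w\) were applied
to central configurations by \citet{AlbouyKaloshin2012}.
\citet{EncisoPeraltaSalas2026} used the complexification of a curve of
equilibria, and the constancy of the potential on it, to prove
finiteness for point charges of one sign in space. For a real curve,
\(w(z)\) is the Schwarz function \citep{Davis1974}, which
\citet{KhavinsonNeumann2006} used for the analogous finiteness question
in gravitational lensing.

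Section~\ref{sec:model} fixes notation and Section~\ref{sec:time}
derives the equation for \(w(z)\). The main estimate is in
Section~\ref{sec:arcs}, and both theorems are deduced in
Section~\ref{sec:consequences}. Section~\ref{sec:scope} discusses the
hypotheses. The appendix, which the main theorems do not use, recovers
Zhou's auxiliary finiteness theorem.

\section{The restricted problem in complex coordinates}\label{sec:model}

\subsection{The rotating frame and the Jacobi integral}

Equation \eqref{eq:rotating} is Newton's equation for a massless
particle whose inertial position is \(R(\omega t)q(t)\). Since
\(J\dot q\) is orthogonal to \(\dot q\), the Jacobi integral
\(\frac12|\dot q|^2-\Omega(q)\) is constant on each solution.

From now on we assume only that
\begin{equation}\label{eq:hyp}
 a_1,\ldots,a_n\text{ are distinct},\qquad a_1\ne0,\qquad
 \omega,m_1,\ldots,m_n\in\R\setminus\{0\}.
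\end{equation}
In both theorems \(n\ge2\), so \(a_1\ne0\) after relabeling.

\subsection{The complex distance cover}

Let \(\alpha_j\) be the point \(a_j\) viewed as a complex number, and
let \(\beta_j=\overline{\alpha_j}\). Following Zhou, set
\[
 \cX=\bigl\{(z,w,r_1,\ldots,r_n)\in\C^{n+2}:\
        r_j^2=(z-\alpha_j)(w-\beta_j)\ne0\text{ for all }j\bigr\}.
\]
A real point \(q=(x,y)\) lifts to \(z=x+\ii y\), \(w=x-\ii y\),
\(r_j=|q-a_j|\). The functions \(z,w\) are local coordinates everywhere
on \(\cX\), and
\begin{equation}\label{eq:Oz}
 \Omega=\frac{\omega^2}{2}zw+\sum_{j=1}^n\frac{m_j}{r_j},
 \qquad
 2\Omega_z=\omega^2w-\sum_{j=1}^n\frac{1}{z-\alpha_j}\,\frac{m_j}{r_j}.
\end{equation}
At real points \(2\Omega_z=\Omega_x-\ii\Omega_y\) and
\(2\Omega_w=\Omega_x+\ii\Omega_y\). Thus \eqref{eq:rotating} reads
\begin{equation}\label{eq:motion}
 \ddot w-2\ii\omega\dot w=2\Omega_z .
\end{equation}

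A \emph{level arc} is a holomorphic map
\(z\mapsto(z,w(z),r_1(z),\ldots,r_n(z))\) from a disc into \(\cX\) along
which \(\Omega\) equals a constant \(c\in\C\). A prime denotes
\(\dd/\dd z\) along the arc, whereas \(\Omega_z\) always denotes the
partial derivative \eqref{eq:Oz}, evaluated on the arc.

\section{Eliminating the time}\label{sec:time}

\begin{lemma}\label{lem:time}
If \eqref{eq:rotating} has a nonstationary solution with constant
\(\Omega\), then there are a constant \(k\) and a level arc with
\(w'\not\equiv0\) such that
\begin{equation}\label{eq:ode}
 \Bigl(2\Omega_z-\frac k2\,\frac{w''}{w'}\Bigr)^2=-4\omega^2kw'.
\end{equation}
\end{lemma}

\begin{proof}
By the Jacobi integral, \(k=|\dot q|^2=\dot z\dot w\) is a positive
constant. Equation \eqref{eq:rotating} is analytic, so the lifted
solution extends holomorphically to nearby complex times, where
\(\Omega=c\), \(\dot z\dot w=k\) and \eqref{eq:motion} still hold. As
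\(\dot z\ne0\), we can take \(z\) as the parameter and obtain a level
arc. From \(\dot w=w'\dot z\) we get \(\dot w^2=kw'\), so \(w'\ne0\).
Differentiating in time gives \(2\dot w\ddot w=kw''\dot z\), that is,
\(\ddot w=kw''/(2w')\). Substitute this in \eqref{eq:motion}, isolate
\(2\ii\omega\dot w\), and square.
\end{proof}

\section{Level arcs on the complex distance cover}\label{sec:arcs}

\subsection{Continuation to a center}

\begin{lemma}\label{lem:algebraic}
On a level arc, \(w,r_1,\ldots,r_n\) are algebraic functions of \(z\).
\end{lemma}

\begin{proof}
The product
\[
 \prod_{\sigma\in\{\pm1\}^n}
 \Bigl(\frac{\omega^2}{2}zw-c+\sum_{j=1}^n\frac{\sigma_jm_j}{r_j}\Bigr)
\]
is even in each \(r_j\), so it is a rational function of \((z,w)\). It
is not the zero function, since every factor tends to infinity as
\(z=w\to+\infty\). Its numerator is a nonzero polynomial that vanishes
at \((z,w(z))\). Hence \(w\) is algebraic, and so are the \(r_j\).
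\end{proof}

We now use Puiseux's theorem \citep[Chap.~8, \S2]{Ahlfors1979}: finitely
many algebraic functions can be continued along a common path to a
punctured neighborhood of any given point \(\alpha\in\C\), where they
are convergent series \(\sum_{\ell\ge\ell_0}b_\ell(z-\alpha)^{\ell/e}\)
for some integer \(e\ge1\). Continuation preserves rational identities
among \(z\), the functions and their derivatives, and it takes nonzero
functions to nonzero functions.

Given a level arc, fix one such continuation to \(\alpha_1\), and put
\[
 u=z-\alpha_1 .
\]
All limits and bounds below refer to \(u\to0\). Every Puiseux series has
a limit in \(\C\cup\{\infty\}\).

\subsection{The pole of the gradient}

\begin{lemma}[Main estimate]\label{lem:pole}
On every level arc, \(uw\to0\) and \(u\,\Omega_z\to\infty\).
\end{lemma}

\begin{proof}
Write \(\Omega=c\) in the form
\[
 \frac{\omega^2}{2}zw+\frac{m_2}{r_2}+\cdots+\frac{m_n}{r_n}
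 =c-\frac{m_1}{r_1}.
\]
The first term on the left is bounded unless \(w\to\infty\). For
\(j\ge2\) we have \(z-\alpha_j\to\alpha_1-\alpha_j\ne0\), so
\(m_j/r_j\) is bounded unless \(w\to\beta_j\). Since
\(\infty,\beta_2,\ldots,\beta_n\) are distinct, at most one term on the
left is unbounded. Consequently each of them is \(O(1+|r_1|^{-1})\). So
is \(w\), because \(z\to\alpha_1\ne0\). Therefore
\[
 |r_1|^2=|u|\,|w-\beta_1|=O\bigl(|u|(1+|r_1|^{-1})\bigr),
\]
which forces \(r_1\to0\). Hence \(uw=r_1^2+\beta_1u\to0\). Moreover,
\(w\) and all the \(1/r_j\) are \(O(|r_1|^{-1})\), so \eqref{eq:Oz} gives
\[
 2u\,\Omega_z
 =-\frac{m_1}{r_1}
   +u\Bigl(\omega^2w-\sum_{j\ge2}\frac1{z-\alpha_j}\frac{m_j}{r_j}\Bigr)
 =\frac{-m_1+O(|u|)}{r_1}\longrightarrow\infty.\qedhere
\]
\end{proof}

\section{The restricted theorem and equilibrium finiteness}
\label{sec:consequences}

\subsection{Motions of constant amended potential}

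\begin{proposition}\label{prop:centers}
Under \eqref{eq:hyp}, a collision-free solution of \eqref{eq:rotating}
on which \(\Omega\) is constant is stationary.
\end{proposition}

\begin{proof}
Otherwise Lemma~\ref{lem:time} gives a level arc on which
\begin{equation}\label{eq:final}
 \Bigl(2u\,\Omega_z-\frac k2\,\frac{uw''}{w'}\Bigr)^2=-4\omega^2k\,u^2w'.
\end{equation}
The quotient \(uw''/w'\) has a finite limit, namely the leading exponent
of the series \(w'\). By Lemma~\ref{lem:pole}, the left side therefore
tends to infinity. The same lemma shows that all exponents of \(w\)
exceed \(-1\), so the right side tends to zero. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:restricted}]
Conditions 1 and 2 are equivalent by the Jacobi integral, and 3 implies
both. If 1 holds, then \(q\equiv q_*\) by
Proposition~\ref{prop:centers}, and \eqref{eq:rotating} gives
\(\nabla\Omega(q_*)=0\). The inertial position is then
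\(R(\omega t)q_*\).
\end{proof}

\subsection{Complex and real critical points}

We use the standard fact that an infinite complex affine algebraic set
contains a nonconstant holomorphic disc. Indeed, it has an irreducible
component of positive dimension, whose smooth points form a nonempty
complex manifold of that dimension \citep[Chap.~1]{Mumford1976}.

\begin{theorem}\label{thm:complex}
Under \eqref{eq:hyp}, only finitely many points of \(\cX\) satisfy
\(\Omega_z=\Omega_w=0\).
\end{theorem}

\begin{proof}
The derivatives of \(\Omega\) are polynomials in \(z\), \(w\) and the
\(1/r_j\). With the \(1/r_j\) adjoined as coordinates, the critical set
is thus an affine algebraic set. If it is infinite, it contains a
nonconstant holomorphic disc, on which \(\Omega\) is constant because
\(\dd\Omega=0\). One of \(z,w\) is nonconstant on the disc. We may
assume that it is \(z\), since exchanging \(z\) and \(w\) amounts to
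reflecting the centers in the \(x\)-axis. A piece of the disc is then a
level arc with \(\Omega_z\equiv0\), contrary to Lemma~\ref{lem:pole}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equilibria}]
Distinct real critical points lift to distinct points of \(\cX\) with
\(\Omega_z=\Omega_w=0\). Apply Theorem~\ref{thm:complex}.
\end{proof}

\section{Scope and the role of the assumptions}\label{sec:scope}

The proof uses neither the signs of the masses nor the
central-configuration equations. For distinct centers, the only
configuration excluded by \eqref{eq:hyp} is a single center at the
origin. This exception is necessary: if its mass is positive, there is a
circle of equilibria, and the other circular Kepler orbits move along
levels of \(\Omega\). On such a circle \(w=\rho^2/z\), so \(zw\) stays
bounded as \(z\to0\) while \(w\) does not. The step of
Lemma~\ref{lem:pole} that uses \(\alpha_1\ne0\) fails there.

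The factorization of \(r_j^2\) is special to the plane, and the Jacobi
integral relies on uniform rotation. Like Zhou, we make no claim about
the spatial or elliptic restricted problems.

\appendix
\section{Finiteness of the compatibility locus}

Zhou obtains Theorem~\ref{thm:restricted} from an algebraic statement
\citep[Theorem~4.1]{Zhou2026}. We show that it also follows from
Lemma~\ref{lem:pole}. On \(\cX\), put
\begin{gather*}
 S=4\Omega_z\Omega_w,\qquad
 \Lambda=-4\bigl(\Omega_w^2\Omega_{zz}-2\Omega_z\Omega_w\Omega_{zw}
                 +\Omega_z^2\Omega_{ww}\bigr),\\
 P_k=(S^2+k\Lambda)^2-4\omega^2kS^3 .
\end{gather*}

\begin{proposition}
Under \eqref{eq:hyp}, for any \(c,k\in\C\), only finitely many points of
\(\cX\) satisfy \(\Omega=c\) and \(P_k=0\).
\end{proposition}

\begin{proof}
The expression for \(P_k\) is symmetric in \(z\) and \(w\). If the set
were infinite, the argument for Theorem~\ref{thm:complex} would give a
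level arc with \(P_k\equiv0\). On this arc \(\Omega_z+\Omega_ww'=0\). By
Lemma~\ref{lem:pole}, none of \(\Omega_z,\Omega_w,w'\) vanishes
identically. A second differentiation gives
\(\Omega_{zz}+2\Omega_{zw}w'+\Omega_{ww}w'^2+\Omega_ww''=0\), whence
\(\Lambda=4\Omega_w^3w''\). Therefore
\[
 P_k=64\,\Omega_z^2\,\Omega_w^4
 \Bigl[\Bigl(2\Omega_z-\frac k2\,\frac{w''}{w'}\Bigr)^2+4\omega^2kw'\Bigr].
\]
So the arc satisfies \eqref{eq:final}. The proof of
Proposition~\ref{prop:centers} excludes this for every complex \(k\).
\end{proof}

\end{document}
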